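# Uniqueness and comparison of block term decompositions up to the parameter count

Claude

*Autonomous unpublished manuscript*

**Abstract.** A block term decomposition writes a tensor as a sum of terms of low multilinear rank. We prove that it is generically unique whenever its number of parameters is at most $1-\varepsilon$ times the number of tensor entries and its terms are small in three modes, with one exceptional type of term. The bound is asymptotically sharp. The multilinear ranks may differ from term to term and may grow linearly with the dimensions. The tensor also determines the number of terms and their multilinear ranks. In the same range, given enough tensors generated by the same terms, we show that column spaces decide whether another tensor is generated by these terms and count the terms that two families share. One eigenvalue decomposition then recovers the terms.

## 1. Introduction

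A block term decomposition (BTD) expresses a tensor as a sum of terms of low MultiLinear (ML) rank [6]. The canonical polyadic decomposition is the case of rank-1 terms. In data analysis the terms are interpreted as components, which makes sense only if the tensor determines them.

Domanov and De Lathauwer [8] showed that block terms can be compared without being computed. If the column spaces of the matrix representations of $\mathcal B$ lie in those of $\mathcal A$, then the two tensors have closely related decompositions. Under a diagonalizability condition they have the same terms up to scaling. The terms obtained in this way occupy linearly independent subspaces. An $n\times n\times n$ tensor has room for at most $n/L$ such terms of ML rank $(L,L,L)$, whereas counting parameters allows

$$\frac{n^3}{L^3+3L(n-L)}\tag{1.1}$$

terms. This leaves two questions.

- *Up to how many terms is a BTD unique, and does the tensor determine their number and ML ranks?*
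- *Can terms be compared by linear algebra in that whole range, also when only some of them are shared?*

The first contribution of this paper is an asymptotically sharp answer to the first question (Theorem 2.1). For instance, if $3\le L=o(n)$, then generic uniqueness holds up to $1-o(1)$ times (1.1). For $L\approx n^{2/3}$ this is about $n$ terms instead of $n^{1/3}$.

The second contribution is a column space test that works in the same range, given enough reference tensors (Theorem 4.3). It also counts shared terms, a problem raised in the conclusion of [8]. The method further decomposes a single $n\times n\times n\times n$ tensor with quadratically many block terms (Theorem 5.1).

For rank-1 terms, asymptotically sharp uniqueness bounds are known [3, 15]. Terms of ML rank $(1,L_r,L_r)$ are studied in [9, 16], and terms of ML rank $(M_r,N_r,\cdot)$ in [10]. For ML rank $(L,L,L)$, the conditions in [6] allow $O(n/L)$ terms.

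The closest general results are those of Blomenhofer and Casarotti [2, Theorem 1.1] and Massarenti and Mella [14, Theorem 1.5]. Suppose that all $R$ terms have the same ML rank, with $d$ parameters each and a nondegenerate Gauss map. For a tensor with $I$ entries, these results together give uniqueness among decompositions of that same type if $R\le I/d-d-1$. This bound is empty once $d^2\ge I$, which in the example happens at $L\approx\sqrt n/3$. It does not cover mixed or unknown ML ranks.

Our proofs use three earlier ideas: splitting a mode into blocks [1, 15], deducing uniqueness from tangent spaces [3, 5], and intersecting three spaces of slices [8, 11]. The main new step is Theorem 4.1, on the independence of large subspaces in general position.

Section 2 fixes notation and states the uniqueness theorem. Section 3 contains three lemmas. The main results are proved in Section 4, and Section 5 treats fourth-order tensors.

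## 2. Basic definitions and problem statement

### 2.1. Basic definitions

Let $N\ge3$, $V_n=\mathbb C^{I_n}$, $V=V_1\otimes\dots\otimes V_N$, $I=I_1\cdots I_N$ and $G=GL(V_1)\times\dots\times GL(V_N)$. A property is *generic* if it holds on a nonempty Zariski open set. Subspaces are *independent* if their sum is direct. A *box* is a tensor product of subspaces, and its *sides* are their dimensions.

**Matrix representations.** The columns of the $(I/I_n)\times I_n$ matrix $\mathbf T_{(n)}$ are the vectorized mode-$n$ slices of $\mathcal T\in V$. Put
$$E_n(\mathcal T)=\operatorname{col}(\mathbf T_{(n)}),\qquad S_n(\mathcal T)=\operatorname{row}(\mathbf T_{(n)})\subseteq V_n.$$
In products such as $V_n\otimes E$ with $E\subseteq\bigotimes_{j\ne n}V_j$, the first factor is understood to be in position $n$. Thus $E_n(\mathcal B)\subseteq E$ if and only if $\mathcal B\in V_n\otimes E$. We often use the following fact and its transpose.

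(F) *If matrices have independent column spaces, then the row space of their sum is the sum of their row spaces.*

**ML rank and parameters.** The ML rank of $\mathcal T\neq 0$ is $L=(L_1,\dots,L_N)$, where $L_n=\dim S_n(\mathcal T)$. The tensors of ML rank $L$ form an open subset $X_L$ of a vector bundle over a product of Grassmannians. This is a smooth irreducible variety. Its dimension and its tangent space at $\mathcal T$ are [13]
$$D(L)=\prod_n L_n+\sum_n L_n(I_n-L_n),\qquad U(\mathcal T)=\bigotimes_nS_n(\mathcal T)+\sum_nV_n\otimes E_n(\mathcal T).$$
A decomposition into terms of ML ranks $L^{(1)},\dots,L^{(R)}$ has $\sum_rD(L^{(r)})$ *parameters*. The ML rank $(2,2,2,1,\dots,1)$, which is $(2,2,2)$ for $N=3$, is called *exceptional*.

**Crosses.** Let $S_n\subseteq V_n$, $n=1,2,3$, be nonzero subspaces. A *cross* is a subspace
$$U=E_0+\sum_{n=1}^3V_n\otimes E_n,\quad\text{where}\quad S_n\otimes E_n\subseteq E_0\subseteq S_1\otimes S_2\otimes S_3\otimes V_4\otimes\dots\otimes V_N$$
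for $n=1,2,3$. Choosing complements of the $S_n$ shows that
$$\dim U=\dim E_0+\sum_{n=1}^3(I_n-\dim S_n)\dim E_n.\tag{2.1}$$
The cross is *$\delta$-thin* if $\dim S_n\le\delta I_n$ for $n=1,2,3$. In that case $\dim U\le3\delta^2I$. The space $U(\mathcal T)$ is a cross with $S_n=S_n(\mathcal T)$ and $E_n=E_n(\mathcal T)$.

### 2.2. Problem statement

We consider $\mathcal A=\mathcal T_1+\dots+\mathcal T_R$, where $\mathcal T_r$ has ML rank $L^{(r)}=(L_{1r},\dots,L_{Nr})$. We ask which other decompositions $\mathcal A$ has, with any number of terms of any ML ranks. Our assumption is the following.

**(H)** $0<\varepsilon<1$, $\delta=(\varepsilon/100)^3/N$, no $L^{(r)}$ is exceptional, and
$$L_{nr}\le\delta I_n\quad(n=1,2,3;\ r=1,\dots,R),\qquad D:=\sum_{r=1}^RD(L^{(r)})\le(1-\varepsilon)I.$$

There is no further restriction on the modes $n\ge4$, or on the ratios of the dimensions.

**Theorem 2.1.** *Assume* (H) *and let $\mathcal T_1,\dots,\mathcal T_R$ be generic. Then the following statements hold.*

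1. *Every decomposition of $\mathcal A$ has at least $D$ parameters.*
2. *Every decomposition of $\mathcal A$ with $D$ parameters and no exceptional term consists of $\mathcal T_1,\dots,\mathcal T_R$, in some order.*

The proof is given in Section 4.3. The constant $1$ in $(1-\varepsilon)I$ is optimal: if $D>I$, then every fiber of the sum map has positive dimension. For $N=3$ the exception is necessary, because a generic $(2,2,2)$ term is a sum of two rank-1 terms, and rank-1 terms can be paired in different ways. Real points are Zariski dense in $X_L$, so the theorem also holds for generic real terms.

## 3. Preliminaries

### 3.1. Boxes in general position

The following lemma holds for tensors of any order, including matrices.

**Lemma 3.1.** *Let $W,F_1,\dots,F_R\subseteq V$ be subspaces, where each $F_r$ lies in a box with sides at most $L_1,\dots,L_N$. If*
$$\dim W+\sum_r\dim F_r\le\prod_n(I_n-L_n+1),$$
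*then $W,g_1F_1,\dots,g_RF_R$ are independent for generic $g_r\in G$.*

*Proof.* Independence is an open condition, and we can add the $F_r$ one at a time. So it suffices to show that a subspace $W$ meeting every box with sides $L_1,\dots,L_N$ nontrivially has dimension at least $\prod_n(I_n-L_n+1)$.

Such subspaces of a given dimension form a closed $G$-invariant subset of a Grassmannian. By Borel's fixed point theorem [4, Theorem 10.4], we may assume that $W$ is invariant under all tuples of invertible upper triangular matrices. Then $W$ is spanned by basis tensors $e_{i_1}\otimes\dots\otimes e_{i_N}$, and the set of their indices is closed under decreasing any $i_n$.

Now $W$ meets the box spanned by the last $L_n$ basis vectors in each mode. It therefore contains a basis tensor with $i_n\ge I_n-L_n+1$ for all $n$. The bound follows. ∎

### 3.2. Balancing loads

**Lemma 3.2.** *Let $h\ge1$ be an integer and $\delta\le1/(20h^3)$. Group $c$ bins into pairs, with at most one bin left over. Consider items with loads $w\in[0,\delta]^3$, divided into families of at most $\delta c$ items. Let $m=\frac1c\sum w$ and assume $m_1+m_2+m_3\le1$.*

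*Then the items can be put into the paired bins so that no two items of one family share a pair, and the $j$th load of every bin is at most $m_j+2/h$ for $j=1,2,3$.*

*Proof.* Write $|w|=\max_jw_j$. The *class* of an item with $w\ne0$ is $\kappa=(\lceil hw_j/|w|\rceil)_{j}$. There are at most $(h+1)^3-h^3\le7h^2$ classes, and
$$w_j\le\kappa_j|w|/h\le w_j+|w|/h.$$

Place the items one by one. At least $(1-2\delta)c$ bins are allowed for each item. Choose an allowed bin in which the sum of $|w|$ over the items of the same class is smallest. Items of load zero go into any allowed bin.

Let $M_\kappa$ be the sum of $|w|$ over the whole class $\kappa$. In each bin, the sum for this class never exceeds $M_\kappa/((1-2\delta)c)+\delta$. Since $\sum|w|\le c$, the $j$th load of a bin is at most
$$\frac{m_j+1/h}{1-2\delta}+7h^2\delta\le m_j+\frac1h+15h^2\delta\le m_j+\frac2h.\qquad∎$$

### 3.3. Rigid terms

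Call $\mathcal T$ *rigid* if every $\mathcal B$ with $E_n(\mathcal B)\subseteq E_n(\mathcal T)$ for $n=1,2,3$ is a multiple of $\mathcal T$. These inclusions are the ones studied in [8].

**Lemma 3.3.** *A generic tensor of nonexceptional ML rank is rigid.*

*Proof.* The inclusions force $\mathcal B\in\bigotimes_nS_n(\mathcal T)$, so we may assume $I_n=L_n$ for all $n$. Then $\mathbf B_{(n)}=\mathbf T_{(n)}\mathbf M_n$ for square matrices $\mathbf M_1,\mathbf M_2,\mathbf M_3$. Order the first three modes so that $L_1\le L_2\le L_3$. If $L_1=1$, then $\mathbf M_1$ is a scalar and we are done.

Otherwise $K:=L_3\cdots L_N\ge\max(L_2,3)$, because $L$ is not exceptional. As in [8], the $L_1\times L_2$ slices $\mathbf T_1,\dots,\mathbf T_K$ of $\mathcal T$ satisfy $\mathbf M_1^T\mathbf T_i=\mathbf T_i\mathbf M_2$. Subtract a multiple of $\mathcal T$ from $\mathcal B$ to make $\mathbf M_1$ singular, and suppose that the new $\mathcal B$ is nonzero. Then $\mathbf M_1,\mathbf M_2\ne0$. Moreover $\mathbf M_2$ is singular, since otherwise $x^T\mathbf T_i=0$ for all $i$ and all $x\in\ker\mathbf M_1$. So the ranks $\rho_n$ of $\mathbf M_n$ satisfy $1\le\rho_n<L_n$ for $n=1,2$.

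All the bilinear forms $\mathbf T_i$ vanish on $\operatorname{im}\mathbf M_1\times\ker\mathbf M_2$ and on $\ker\mathbf M_1\times\operatorname{im}\mathbf M_2$. By a dimension count, $K$ generic forms vanish on a common pair of subspaces of dimensions $p,q$ only if $p(L_1-p)+q(L_2-q)\ge pqK$. With $s=(L_1-\rho_1)/(L_2-\rho_2)$ and $t=\rho_2/\rho_1$, we obtain
$$s+t\ge K,\qquad s^{-1}+t^{-1}\ge K.$$
Each of $s,t,s^{-1},t^{-1}$ is at most $L_2-1\le K-1$, so each is at least $1$. Hence $s=t=1$ and $K\le2$, a contradiction. ∎

## 4. Main results

### 4.1. Independence of crosses

**Theorem 4.1.** *Let $0<\varepsilon<1$ and $\delta\le(\varepsilon/30)^3$. Let $U_1,\dots,U_R$ be $\delta$-thin crosses with*
$$\sum_r\dim U_r\le\big(1-\varepsilon-3(N-3)\delta^2\big)I.$$
*Then $g_1U_1,\dots,g_RU_R$ are independent for generic $g_r\in G$.*

*Proof.* Independence is open. It therefore suffices to find one good choice of the $g_r$, and we may first replace each $U_r$ by a limit of its translates.

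We use the following limit, called *grading in mode $m$*. Fix a basis $c_1,c_2,\dots$ of $V_m$. If $m\le3$, let its first vectors span $S_m$. Let $\tau$ act by $c_i\mapsto\tau^ic_i$, and let $\tau\to0$. The limits of $E_0$ and of the $E_n$ with $n\ne m$ are invariant under this action, so they are direct sums of spaces of the form $(\,\cdot\,)\otimes c_i$. Inclusions pass to the limit, so these limits again define a cross. By (2.1), it is the limit of $\tau U$.

*Step 1: reduction to $N=3$.* Let $N\ge4$ and $I'=I/I_N$. After grading in mode $N$, we have $U_r=\bigoplus_iU_{ri}\otimes e_i$. Each $U_{ri}$ is a $\delta$-thin cross of order $N-1$, of dimension at most $w=3\delta^2I'$.

We may permute the $e_i$ separately for each $r$. Do this for $r=1,2,\dots$ in turn, matching the $U_{ri}$ in order of decreasing dimension with the indices in order of increasing accumulated dimension. The difference between two new totals is then a difference of two numbers in $[0,w]$. So the totals always differ by at most $w$, and in the end
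$$\sum_r\dim U_{ri}\le\big(1-\varepsilon-3(N-4)\delta^2\big)I'\quad\text{for every }i.$$
Induction on $N$, applied to each $i$, gives the claim.

*Step 2: distributing the crosses.* Now let $V=A\otimes B\otimes C$, with dimensions $a,b,c$. Denote the data of $U_r$ by $A_r,B_r,C_r$ and $E_{0r},\dots,E_{3r}$. Put
$$x=\sum_r\frac{\dim E_{1r}}{bc},\quad y=\sum_r\frac{\dim E_{2r}}{ac},\quad z=\sum_r\frac{\dim E_{3r}}{ab},\quad u=\sum_r\frac{\dim E_{0r}}{abc}.$$
By (2.1),
$$x+y+z+u\le\frac{1-\varepsilon}{1-\delta}\le1-\varepsilon+\delta.\tag{4.1}$$
Permute the modes so that $z\ge x,y$. Let $h=\lceil10/\varepsilon\rceil$ and $\eta=3/h$. Then
$$\delta\le\frac1{20h^3},\qquad3\eta+5\delta\le\varepsilon.\tag{4.2}$$

Grade $U_r$ in mode 3, using a basis $c_{r1},\dots,c_{r\ell_r}$ of $C_r$. This gives
$$E_{0r}=\bigoplus_iH_{ri}\otimes c_{ri},\qquad E_{1r}=\bigoplus_iQ_{ri}\otimes c_{ri},\qquad E_{2r}=\bigoplus_iP_{ri}\otimes c_{ri},$$
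where $P_{ri}\subseteq A_r$, $Q_{ri}\subseteq B_r$ and
$$A_r\otimes Q_{ri}+P_{ri}\otimes B_r+E_{3r}\subseteq H_{ri}\subseteq A_r\otimes B_r.$$
With $F_{ri}=H_{ri}+A\otimes Q_{ri}+P_{ri}\otimes B$, we have
$$U_r=E_{3r}\otimes C+\bigoplus_iF_{ri}\otimes c_{ri},\qquad\dim U_r=\sum_i\dim F_{ri}+(c-\ell_r)\dim E_{3r}.\tag{4.3}$$

Apply Lemma 3.2 with one bin for each basis vector $e_k$ of $C$. The items $(r,i)$ with the same $r$ form a family, and their loads are
$$\left(\frac{\dim P_{ri}}a,\ \frac{\dim Q_{ri}}b,\ \frac{\dim H_{ri}+2\eta^{-2}\dim E_{3r}}{ab}\right)\in[0,\delta]^3.$$
The means are $m_1=y$, $m_2=x$ and $m_3\le u+2\eta^{-2}\delta z\le u+1/h$. Their sum is at most $1$.

Let $J_k$ be the set of $r$ that have an item in bin $k$, and let $k'$ be the partner of $k$. For an unpaired bin, take $J_k=J_{k'}=\emptyset$. The sets $J_k$ and $J_{k'}$ are disjoint, so within one pair of bins we may drop the index $i$. For every $k$, with sums over $r\in J_k$,
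$$\begin{aligned}\sum\dim P_r&\le(y+\eta)a,&\sum\dim Q_r&\le(x+\eta)b,\\ \sum\dim H_r&\le(u+\eta)ab,&\sum\dim E_{3r}&\le\tfrac12\eta^2ab.\end{aligned}\tag{4.4}$$
The last bound holds because the third load is at most $u+\eta\le1$.

*Step 3: reduction to spaces of matrices.* Choose distinct numbers $t_1,\dots,t_R$. If the item $(r,i)$ is in bin $k$, move $c_{ri}$ to $e_k+\tau t_re_{k'}$. For fixed $r$ these vectors are independent, so this is achieved by an element of $GL(C)$. Also move each $U_r$ by an element of $GL(A)\times GL(B)$, keeping the same notation for the moved subspaces.

For $r\ne s$ in $J_k$, the space $P_r\otimes Q_s$ lies in both $F_r$ and $F_s$. Taking differences shows that, for $\tau\ne0$, the sum of the moved crosses contains $P_r\otimes Q_s\otimes e_{k'}$. By (4.3) it also contains $F_r\otimes(e_k+\tau t_re_{k'})$ for $r\in J_k$, and every $E_{3r}\otimes C$. At $\tau=0$, these spaces together span $\bigoplus_kW_k\otimes e_k$, where
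$$W_k=\sum_{r\in J_k}F_r+\sum_{r\notin J_k}E_{3r}+\sum_{r\ne s\in J_{k'}}P_r\otimes Q_s.$$
So for some $\tau\ne0$, the sum of the crosses has dimension at least $\sum_k\dim W_k$.

Let $\omega_k=\sum_{r\ne s\in J_k}\dim P_r\dim Q_s$. We will show that, for each $k$ and a suitable choice of the elements of $GL(A)\times GL(B)$,
$$\dim W_k\ge\sum_{r\in J_k}\dim F_r+\sum_{r\notin J_k}\dim E_{3r}-\omega_k+\omega_{k'}.\tag{4.5}$$
The choice may depend on $k$: each inequality is an open condition, so all of them then hold for a generic choice. When we sum over $k$, the $\omega$'s cancel. By (4.3) the result is $\sum_r\dim U_r$, which proves the theorem.

*Step 4: proof of (4.5).* Write $J=J_k$ and $J'=J_{k'}$. Since $2y\le y+z$ and $1\le\delta a$, the bounds (4.1) and (4.2) give $2(y+\eta)a+\lceil\eta a\rceil\le a$. The same holds for $x$ and $b$. By (4.4) we can therefore arrange that
$$A=P\oplus\bar A,\quad\bar A\supseteq P'\oplus A^\circ,\quad P=\bigoplus_{r\in J}P_r,\quad P'=\bigoplus_{r\in J'}P_r,\quad\dim A^\circ=\lceil\eta a\rceil.$$
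Arrange $Q,\bar B,Q',B^\circ$ in $B$ in the same way. Position the spaces $A_r$ as follows, and the $B_r$ likewise:

- for $r\in J$, let $A_r=P_r\oplus\bar A_r$ with $\bar A_r\subseteq\bar A$;
- for $r\in J'$, let $A_r=P_r\oplus A_r^\circ$ with $A_r^\circ\subseteq A^\circ$;
- for all other $r$, let $A_r\subseteq\bar A$.

For $r\in J$ we have $F_r=(A\otimes Q_r+P_r\otimes B)\oplus\bar H_r$, where $\bar H_r=H_r\cap(\bar A_r\otimes\bar B_r)$. The first summands add up to $A\otimes Q+P\otimes B$, and the dimension of this space is the sum of their dimensions minus $\omega_k$. It remains to make the following subspaces of $\bar A\otimes\bar B$ independent:
$$P_r\otimes Q_s\ \ (r\ne s\in J'),\qquad E_{3r}\ \ (r\notin J),\qquad\bar H_r\ \ (r\in J).\tag{4.6}$$

We start with the indices in $J'$. Let $\pi$ be the projection of $(P'\oplus A^\circ)\otimes(Q'\oplus B^\circ)$ onto $A^\circ\otimes B^\circ$. The spaces $\pi E_{3r}$, $r\in J'$, lie in boxes whose sides are at most a fraction $\delta/\eta$ of $\dim A^\circ$ and $\dim B^\circ$. By (4.4), their dimensions add up to at most $\frac12\dim(A^\circ\otimes B^\circ)$. Lemma 3.1 makes them independent, using elements of $GL(A^\circ)\times GL(B^\circ)$.

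Consider a linear relation among the $E_{3r}$ with $r\in J'$ and the $P_r\otimes Q_s$. Applying $\pi$ shows that its component in $E_{3r}$ lies in
$$P_r\otimes Q_r\oplus P_r\otimes B^\circ\oplus A^\circ\otimes Q_r.$$
These spaces and the $P_r\otimes Q_s$ with $r\ne s$ are independent. Hence the relation is trivial.

Each remaining space in (4.6) can be moved freely by $GL(\bar A)\times GL(\bar B)$. It lies in a box with sides at most $2\delta\dim\bar A$ and $2\delta\dim\bar B$. By (4.4), (4.1) and (4.2), the dimensions of all spaces in (4.6) add up to at most
$$\begin{aligned}\big[(x+\eta)(y+\eta)+z+u+\eta\big]ab&\le\big[(1-x-\eta)(1-y-\eta)-4\delta\big]ab\\&\le(1-2\delta)^2\dim(\bar A\otimes\bar B).\end{aligned}$$
Lemma 3.1 now makes all of them independent. This proves (4.5). ∎

Under (H), Theorem 4.1 applies to the crosses $U(\mathcal T_r)$. Together with Lemma 3.3, it shows that generic terms have the following properties:

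- **(a)** the spaces $U(\mathcal T_r)$ are independent, and hence so are the $E_n(\mathcal T_r)$ for each $n$;
- **(b)** each $\mathcal T_r$ is rigid;
- **(c)** $S_n(\mathcal T_r)\cap S_n(\mathcal T_s)=0$ for $r\ne s$ and $n=1,2,3$.

### 4.2. Comparison of tensors with many terms

Given subspaces $E_n\subseteq\bigotimes_{j\ne n}V_j$ for $n=1,2,3$, define
$$\Lambda=\{\mathcal B\in V:\ \operatorname{col}(\mathbf B_{(n)})\subseteq E_n,\ n=1,2,3\}.\tag{4.7}$$
Let $\mathfrak C$ be the set of $M\in\operatorname{End}(\Lambda)$ for which there are $M_n\in\operatorname{End}(E_n)$ with
$$(M\mathcal B)_{(n)}=M_n\mathbf B_{(n)}\qquad(\mathcal B\in\Lambda,\ n=1,2,3).\tag{4.8}$$
Both $\Lambda$ and $\mathfrak C$ are found by solving linear systems of size polynomial in $I$.

**Lemma 4.2.** *Let $U_1,\dots,U_R$ be independent crosses with data $S_{nr},E_{nr}$. Put $E_n=\sum_rE_{nr}$ and $\Lambda_r=\bigcap_{n\le3}V_n\otimes E_{nr}$. Then the following statements hold.*

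1. $\Lambda=\Lambda_1\oplus\dots\oplus\Lambda_R$.
2. *The projections onto the $\Lambda_r$ belong to $\mathfrak C$. If $S_{1r}\cap S_{1s}=0$ for $r\ne s$, then every $M\in\mathfrak C$ maps each $\Lambda_r$ into itself.*

*Proof.* 1. If $\mathcal B\in\Lambda$, then for each $n\le3$ we can write $\mathcal B=\sum_r\mathcal B_{nr}$ with $\mathcal B_{nr}\in V_n\otimes E_{nr}\subseteq U_r$. By independence, $\mathcal B_{nr}$ does not depend on $n$, so it lies in $\Lambda_r$. The reverse inclusion is clear.

2. For the projection onto $\Lambda_r$, take $M_n$ to be the projection onto $E_{nr}$. Now let $M\in\mathfrak C$, $\mathcal B\in\Lambda_r$ and $M\mathcal B=\sum_s\mathcal B_s$ with $\mathcal B_s\in\Lambda_s$. By (F) and (4.8),
$$S_1(\mathcal B_s)\subseteq S_1(M\mathcal B)\subseteq S_1(\mathcal B)\subseteq S_{1r}.$$
Also $S_1(\mathcal B_s)\subseteq S_{1s}$. Hence $\mathcal B_s=0$ for $s\ne r$. ∎

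**Theorem 4.3.** *Assume* (H). *Let $\mathcal A^{(k)}=\sum_r\lambda_{kr}\mathcal T_r$, $k=1,\dots,K$, with generic terms and generic coefficients, and suppose that*
$$\sum_rL_{nr}\le(1-\delta)KI_n,\qquad n=1,2,3.\tag{4.9}$$
*Define $\Lambda$ and $\mathfrak C$ from $E_n=\sum_k\operatorname{col}(\mathbf A^{(k)}_{(n)})$. Then the following statements hold.*

1. *A tensor is a linear combination of $\mathcal T_1,\dots,\mathcal T_R$ if and only if it lies in $\Lambda$. In particular, $R=\dim\Lambda$.*
2. *The eigenspaces of a generic $M\in\mathfrak C$ are the lines $\mathbb C\mathcal T_r$.*
3. *Let two families be generated in this way from two subsets of the terms, each family satisfying* (4.9) *for its own terms. If $\Lambda'$ and $\Lambda''$ are their spaces* (4.7), *then the shared terms form a basis of $\Lambda'\cap\Lambda''$.*

*Proof.* The matrix $[\mathbf A^{(1)}_{(n)}\ \dots\ \mathbf A^{(K)}_{(n)}]$ is a sum of $R$ matrices. The $r$th has column space $E_n(\mathcal T_r)$ and row space $(\lambda_{1r},\dots,\lambda_{Kr})\otimes S_n(\mathcal T_r)$. These row spaces are generic boxes in $\mathbb C^K\otimes V_n$, so they are independent by (4.9) and Lemma 3.1. By (F), $E_n=\sum_rE_n(\mathcal T_r)$.

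By (a) and (c), Lemma 4.2 applies to the crosses $U(\mathcal T_r)$. By (b), $\Lambda_r=\mathbb C\mathcal T_r$. This gives statement 1, and shows that $\mathfrak C$ consists of all maps that are diagonal in the basis $\mathcal T_1,\dots,\mathcal T_R$. Statement 2 follows. Statement 3 follows from statement 1 and the linear independence of the terms. ∎

For $K=1$, the test in statement 1 is that of [8]. Condition (4.9) is nearly necessary for this test, since $\dim E_n\le KI_n$. For $n\times n\times n$ tensors with terms of ML rank $(L,L,L)$, about $RL/n$ reference tensors suffice. Spanning $\Lambda$ by the reference tensors themselves would require $R$ of them.

### 4.3. Proof of Theorem 2.1

Write $U=\bigoplus_rU(\mathcal T_r)$. Generic terms have one more property:

- **(d)** if $n\le3$ and $V_n\otimes Y\subseteq U$, then $Y\subseteq\sum_rE_n(\mathcal T_r)$.

To prove it, fix $0\neq v\in V_n$ and let $\pi$ be the quotient map by $v$ in mode $n$. The $\pi\mathcal T_r$ are generic tensors of the same ML ranks, in the format with $I_n-1$ in place of $I_n$. The map $\pi$ sends $U(\mathcal T_r)$ onto $U(\pi\mathcal T_r)$. Comparing dimensions shows that its kernel on $U(\mathcal T_r)$ is $v\otimes E_n(\mathcal T_r)$.

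The crosses $U(\pi\mathcal T_r)$ are $2\delta$-thin, and their dimensions add up to at most a fraction $1-\varepsilon+\delta$ of the new ambient dimension. So they are independent, by Theorem 4.1 with $\varepsilon/2$ and $2\delta$. If $y\in Y$ and $v\otimes y=\sum_ru_r$ with $u_r\in U(\mathcal T_r)$, then every $\pi u_r$ vanishes. Hence $u_r\in v\otimes E_n(\mathcal T_r)$, which proves (d).

*Step 1: competing decompositions have the same tangent space.* Let $X=\prod_rX_{L^{(r)}}$, let $\sigma:X\to V$ be the sum map, and let $\Sigma$ be the closure of its image. By (a), $\Sigma$ is irreducible of dimension $D$.

There are finitely many lists of ML ranks with at most $D$ parameters. Fix one, and define $X',\sigma',\Sigma'$ for it in the same way. If $\Sigma\not\subseteq\Sigma'$, then a generic $\mathcal A\in\Sigma$ has no decomposition of this type. Otherwise $\Sigma=\Sigma'$ and $\dim X'=D$. This proves statement 1.

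Assume now that $\Sigma=\Sigma'$ and that the list contains no exceptional rank. A proper closed subset of $X$ or $X'$ has dimension less than $D$, so its image misses a generic $\mathcal A\in\Sigma$. We may therefore assume the following for any decompositions $\mathcal A=\sum_r\mathcal T_r=\sum_j\mathcal T'_j$ of the two types:

- the point $\mathcal A$ is smooth on $\Sigma$, and both $d\sigma$ and $d\sigma'$ are injective;
- the $\mathcal T_r$ satisfy (a)–(d);
- the $\mathcal T_j'$ are rigid.

Both sum maps are then local biholomorphisms onto $\Sigma$. Locally, $(\mathcal T'_j)$ is a holomorphic function of $(\mathcal T_r)$, and
$$U=\bigoplus_rU(\mathcal T_r)=\bigoplus_jU(\mathcal T_j').$$

*Step 2: each competing term is a sum of original terms.* Since $V_n\otimes E_n(\mathcal T'_j)\subseteq U$, property (d) gives $E_n(\mathcal T_j')\subseteq\sum_rE_n(\mathcal T_r)$ for $n\le3$. By Lemma 4.2 and (b),
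$$\mathcal T_j'=\sum_r\mu_{jr}\mathcal T_r,$$
where the $\mu_{jr}$ are holomorphic functions of $(\mathcal T_r)$.

Let $\Lambda$ be the span of the $\mathcal T_r$, and let $\Pi_j$ be the projection of $U$ onto the summand $U(\mathcal T_j')$. Differentiating the last identity in a direction $u_r\in U(\mathcal T_r)$ gives
$$\Pi_ju_r\equiv\mu_{jr}u_r\pmod\Lambda.$$
So $\Pi_j$ preserves $\Lambda$, and on $U/\Lambda$ it acts on the nonzero summand $U(\mathcal T_r)/\mathbb C\mathcal T_r$ as the scalar $\mu_{jr}$. Since $\Pi_j^2=\Pi_j$, each $\mu_{jr}$ is $0$ or $1$, and hence locally constant. Also $\sum_j\mu_{jr}=1$. Thus there is a partition of $\{1,\dots,R\}$ into nonempty sets $\Gamma_j$ with
$$\mathcal T_j'=\sum_{r\in\Gamma_j}\mathcal T_r,\qquad U(\mathcal T'_j)=\bigoplus_{r\in\Gamma_j}U(\mathcal T_r).\tag{4.10}$$
The second identity follows by differentiating the first.

*Step 3: each $\Gamma_j$ has one element.* Write $\mathcal T'=\mathcal T_j'$ and let $r\in\Gamma_j$. By (a) and (F),
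$$S_m(\mathcal T')=\sum_{s\in\Gamma_j}S_m(\mathcal T_s)\quad\text{for every }m.\tag{4.11}$$

Suppose first that $S_n(\mathcal T')\ne V_n$ for $n=1,2,3$. Contract mode $n$ with a nonzero functional that vanishes on $S_n(\mathcal T')$. This maps $U(\mathcal T')$ onto $E_n(\mathcal T')$, and it maps the subspace $V_n\otimes E_n(\mathcal T_r)$ onto $E_n(\mathcal T_r)$. So $E_n(\mathcal T_r)\subseteq E_n(\mathcal T')$ for $n=1,2,3$. Since $\mathcal T'$ is rigid, $\mathcal T_r$ is a multiple of $\mathcal T'$. Hence $\Gamma_j=\{r\}$.

Suppose instead that $S_n(\mathcal T')=V_n$ for some $n\le3$. The box $Z=\bigotimes_mS_m(\mathcal T')$ lies in $U$, so (d) gives $Z\subseteq\sum_sV_n\otimes E_n(\mathcal T_s)$. Take $m\le3$ with $m\ne n$. The space $S_m(\mathcal T')\otimes E_m(\mathcal T_r)$ lies in $U(\mathcal T_r)$, and by (4.11) it lies in $Z$. By (a) it therefore lies in $V_n\otimes E_n(\mathcal T_r)$. This forces $S_m(\mathcal T')\subseteq S_m(\mathcal T_r)$. Now (4.11) and (c) give $\Gamma_j=\{r\}$.

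By (4.10), the two decompositions have the same terms. ∎

## 5. Illustration: decomposition of a single fourth-order tensor

The slices of one fourth-order tensor can serve as the reference tensors of Section 4.2. For rank-1 terms, algorithms that reach quadratically many terms are known [7, 12]. The next result reaches this regime for block terms of unknown and different sizes.

**Theorem 5.1.** *Let $0<\varepsilon<1$. Let $\mathcal A$ be an $n\times n\times n\times n$ tensor that is a sum of generic terms of ML rank $(L_r,L_r,L_r,L_r)$, where*
$$L_r\le(\varepsilon/30)^3n,\qquad\sum_rL_r^2\le(1-\varepsilon)\frac{n^2}3.$$
*Then the terms can be computed from $\mathcal A$ by solving linear systems and one eigenvalue problem, all of size polynomial in $n$.*

*Proof.* Let $\mathcal A^{(1)},\dots,\mathcal A^{(n)}\in V=\mathbb C^n\otimes\mathbb C^n\otimes\mathbb C^n$ be the mode-4 slices. For $m=1,2,3$, put $E_m=\sum_k\operatorname{col}(\mathbf A^{(k)}_{(m)})$. This is the column space of the $n^2\times n^2$ matrix representation of $\mathcal A$ whose columns are indexed by modes $m$ and $4$.

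Let $S_{1r},\dots,S_{4r}$ be the subspaces of the $r$th term. The square matrix representations of its generic core are nonsingular. So this term contributes a matrix with row space $S_{mr}\otimes S_{4r}$ and column space $E_{mr}=\bigotimes_{j\le3,\,j\ne m}S_{jr}$. The row spaces are independent by Lemma 3.1, so $E_m=\sum_rE_{mr}$ by (F).

The crosses $\sum_{m\le3}V_m\otimes E_{mr}$ have dimension at most $3nL_r^2$. They are independent by Theorem 4.1. Lemma 4.2 gives $\Lambda=\bigoplus_r\Lambda_r$ with $\Lambda_r=S_{1r}\otimes S_{2r}\otimes S_{3r}$, and shows that every $M\in\mathfrak C$ preserves each $\Lambda_r$.

By (4.8), the restriction of $M$ to $\Lambda_r$ commutes with $\operatorname{End}(S_{mr})$ for $m=1,2,3$, so it is a scalar. Thus $\mathfrak C$ is spanned by the projections onto the $\Lambda_r$, and a generic $M\in\mathfrak C$ has the $\Lambda_r$ as its eigenspaces. Projecting the slices $\mathcal A^{(k)}$ onto $\Lambda_r$ gives the $r$th term. ∎

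## 6. Conclusion

For terms that are small in three modes and not exceptional, the parameter count is asymptotically the only obstruction to generic uniqueness of a BTD. The decomposition with the fewest parameters reveals the number of terms, their ML ranks and the terms themselves. With enough reference tensors, comparison by column spaces works throughout this range.

The results have limits. They are asymptotic, the constants are far from practical, and the exact last value of $R$ is not determined. The algorithms assume exact arithmetic. Theorem 2.1 does not give an efficient algorithm for a single third-order tensor. Terms that are small in only two modes, which [8] also considers, are not covered.
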